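# Collapse of higher order hollow Gaussian beams below the self-trapping power in metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate hollow Gaussian beams (HGBs) of high order $m$ in a Kerr metamaterial without a variational approximation. For any dispersion coefficient $\kappa$, with equal dispersion and diffraction lengths, we prove that the beam collapses at a finite distance once its power exceeds $3\pi/(8\sqrt2)+o(1)\approx0.833$ times the variational self-trapping power. Such beams therefore collapse at the very power for which self-trapping is predicted. Earlier collapse criteria need $1.5-o(1)$ times that power. The result follows from a new local criterion for the three-dimensional nonlinear Schrödinger equation: a large spherical shell collapses if its radial profile contains one non-escaping soliton, whatever the sign of the total energy.

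## 1. Introduction

Hollow beams are of interest for atom optics and optical trapping [1]. Hollow Gaussian beams (HGBs) form a convenient family in which the order $m$ sets the size of the dark core [2]. Their tight focusing has been proposed for the manipulation of nanoparticles [3].

Metamaterials allow the dispersion and the nonlinearity seen by a beam to be engineered [4,5]. Shafeeque Ali and Lakshmanan [6] studied the first order spatiotemporal HGB in such a medium by variational and numerical methods. They predicted self-trapping and tight focusing at a critical power that depends on the dispersion coefficient $\kappa$, and they left the higher orders open.

Whether a beam survives in the full equation is a question about collapse. Negative energy implies collapse [7]. Criteria for positive energy were obtained by Kuznetsov *et al.* [8], Lushnikov [9], and Holmer, Platte and Roudenko [10], who also examined the first order HGB. Later extensions deal with chirp [11], angular momentum [12] and infinite variance [13]. For HGBs of high order, none of these improves asymptotically on the negative energy condition.

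A different mechanism is the contraction of a spherical shell with a soliton profile. It was proposed by Degtyarev, Zakharov and Rudakov [14] and studied further in [15], and special solutions of this type were constructed in [16,17]. These constructions do not cover a beam that is far from a soliton. The radiation of such a beam passes through the centre, where the nonlinearity is strong, and may return in an unknown form.

In this paper we prove that a soliton contained in the shell forces collapse whatever returns from the centre. The main step is a sum of squares identity, which shows that the curvature of the shell breaks up every bound state of solitons.

Section 2 presents the model and the collapse criterion. The evolution of a thin shell is analysed in Section 3, and the proof is completed in Section 4. Section 5 treats the critical power of HGBs, and Section 6 concludes.

## 2. Theoretical model

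Consider the negative index regime with normal dispersion and defocusing nonlinearity. After complex conjugation, the model of [5,6] reads

$$iu_z+\tfrac12(u_{xx}+u_{yy}+\kappa u_{tt})+|u|^2u=0,\qquad \kappa>0. \tag{1}$$

A Schwartz input remains a Schwartz function either for all $z$ or up to a finite distance $z_c$, where $\|\nabla u\|_2$ and the peak intensity diverge [18]. The second case is called collapse.

We launch the HGB with equal dispersion and diffraction lengths,

$$u(0)=\Phi X^{2m}e^{-X^2},\qquad X=\sqrt{x^2+y^2+t^2/\kappa}. \tag{2}$$

Its power is $P=\int|u|^2dx\,dy\,dt$. With $s=z/2$, Eq. (1) becomes

$$iu_s+u_{XX}+\frac2Xu_X+2|u|^2u=0. \tag{3}$$

Three-dimensional norms will refer to the variables $(x,y,t/\sqrt\kappa)$. The energy $H=\|\nabla u\|_2^2-\|u\|_4^4$ is conserved.

In the variational method the widths are stationary when $2\|\nabla u\|_2^2=3\|u\|_4^4$. For the beam (2) this gives the self-trapping power

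$$P_{\rm var}=\frac{4\pi\sqrt\kappa}{3}\,\frac{8m+3}{4m+1}\,\frac{16^m\,\Gamma(2m+3/2)^2}{\Gamma(4m+3/2)}. \tag{4}$$

For $m=\kappa=1$ this is $31.11$, the equilibrium of the width equations in [6], where $32.12$ is quoted. The energy is negative only for $P>\frac32P_{\rm var}$.

Without the curvature term, Eq. (3) is integrable through the Zakharov–Shabat problem [19]

$$\psi_X=U\psi,\qquad U=-i\lambda\sigma_3+Q_q,\qquad Q_q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\qquad \sigma_3=\operatorname{diag}(1,-1). \tag{5}$$

An eigenvalue $\xi+i\eta$ with $\eta>0$ corresponds to a soliton of amplitude $2\eta$ and velocity $-4\xi$.

For a shell of initial radius $R$, put $\varepsilon=1/R$, $r=\varepsilon X$ and $\tau=\varepsilon s$. The formal adiabatic equations of a single soliton [14,20] are

$$\dot r=-4\xi,\qquad \dot\xi=\frac{8\eta^2}{3r},\qquad \dot\eta=\frac{8\xi\eta}{r}. \tag{6}$$

They conserve $\eta r^2$ and $\xi^2-\eta^2/3$. Hence the solution starting from $(1,\xi_0,\eta_0)$ with $\xi_0>-\eta_0/\sqrt3$ reaches $r=0$ at a finite time $\tau_*$. Near that time $|\dot r|$ is of order $r^{-2}$, so that

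$$\int_0^{\tau_*}r^2\eta^3\,d\tau=\infty. \tag{7}$$

**Collapse criterion.** *Let $u_R$, $R\to\infty$, solve Eq. (3) with spherically symmetric Schwartz inputs satisfying $\|u_R(0)\|_{H^1}^2\le CR^2$ and $\|Xu_R(0)\|_2^2\le CR^4$. Suppose that $u_R(0,R+\cdot)\to q_0$ locally uniformly, and that (5) with $q=q_0$ has an eigenvalue $\xi_0+i\eta_0$ with $\eta_0>0$ and $\xi_0>-\eta_0/\sqrt3$. Then $u_R$ collapses for all large $R$, and $\limsup z_c/R\le2\tau_*$.*

Nothing is assumed about the rest of the spectrum, and there is no smallness condition.

## 3. Evolution of a thin shell in the metamaterial

Suppose that the criterion fails. Then, along a sequence $\varepsilon\to0$, the solutions exist for $\tau\le T_1$, where $T_1>\tau_*$. Fix $T\in(\tau_*,T_1)$. We pass to subsequences freely.

### 3.1. Virial bound

The variance $\|Xu\|_2^2$ has second $s$-derivative $12H-4\|\nabla u\|_2^2$ [7]. Initially it is $O(R^4)$, its derivative is $O(R^3)$, and $H\le CR^2$. Since the variance is nonnegative at $\tau=T_1$,

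$$\int_0^T\!\!\int_0^\infty r^2|u_X|^2\,dX\,d\tau\le C_0. \tag{8}$$

By (7) we can choose $\tau_1<\tau_*$ such that

$$\frac{16}3\int_0^{\tau_1}r^2\eta^3\,d\tau>C_0. \tag{9}$$

Take a compact interval $J\subset(0,\infty)$ whose interior contains $r([0,\tau_1])$. Let $q$ be $u$ multiplied by a function in $C_c^\infty(0,\infty)$ of the variable $r$, equal to one on a neighbourhood $J'$ of $J$. Set $q=0$ for $\tau\notin[0,T]$.

From now on all norms are one-dimensional. We have

$$M(q):=\|q\|_2^2\le M_0,\qquad \int_0^TK\,d\tau\le C,\qquad K(s):=1+\|q_X\|_2^2. \tag{10}$$

### 3.2. The spectral problem

Let $q\in L^2$ and $\lambda=k+i\eta$ with $\eta>0$. The Jost vectors solve $f^\mp_X=(U\pm i\lambda)f^\mp$, with $f^-(-\infty)=(1,0)$ and $f^+(+\infty)=(0,1)$. They are analytic in $\lambda$ and smooth in $q$ [21]. The function $a=\det(f^-,f^+)$ tends to $1$ as $\lambda\to i\infty$, and its zeros are the eigenvalues.

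The equations give $\partial_X|f^-|^2=-4\eta|f_2^-|^2$ and $\partial_X|f^+|^2=4\eta|f_1^+|^2$. They also bound $|f_2^-|$ and $|f_1^+|$ by one-sided convolutions of $|q|$ with $e^{-2\eta|X|}$. Therefore

$$|a|\le|f^\pm|\le1,\qquad 4\eta\|f_2^-\|_2^2=4\eta\|f_1^+\|_2^2=1-|a|^2\le M/\eta. \tag{11}$$

Where $a\neq0$, let $\Pi=a^{-1}f^-(f_2^+,-f_1^+)$ be the projection on $f^-$ along $f^+$. Put $\Pi_0=\operatorname{diag}(1,0)$ and $w=2i\Pi_{22}$. Then $\Pi_X=[U,\Pi]$ and, in the Hilbert–Schmidt norm,

$$|\Pi|\le\frac1{|a|},\qquad |\Pi-\Pi^\dagger|^2\le2\left(\frac1{|a|^2}-1\right),\qquad \|\Pi-\Pi_0\|_2^2\le C\,\frac{1-|a|^2}{\eta|a|^2}. \tag{12}$$

Write $\mathcal D[F]$ for the variation of $\log a$ under $\delta q=F$. Variation of constants gives

$$\frac{a'}a=\int w\,dX,\qquad \mathcal D[F]=\int\operatorname{tr}(\Pi Q_F)\,dX. \tag{13}$$

The flow $iq_s+q_{XX}+2|q|^2q=0$ conserves $a$. Its second Lax matrix is $V=-2i\lambda^2\sigma_3+2\lambda Q_q+i|q|^2\sigma_3+Q_{iq_X}$, with $f^-_s=(V+2i\lambda^2)f^-$ and $\Pi_s=[V,\Pi]$. Differentiating $U_s-V_X+[U,V]=0$ in $\lambda$ yields the known local law (cf. [22])

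$$w_s=\partial_X\big(4\lambda w+2\operatorname{tr}\Pi Q_q\big). \tag{14}$$

We need three further facts. In them $M\le M_0$, $\lambda$ lies in a compact set where $\eta\ge\nu>0$, and $\mathcal KF=e^{-2\nu|\cdot|}*|F|$.

(i) *The number of zeros of $a$ is bounded, and $|a|$ is bounded below at a fixed distance from all its zeros. Every zero has $\eta\le\sup|q|$.* By (11), the functions $a$ form a normal family with no identically vanishing limit, so Hurwitz's theorem gives the first two claims. The last follows from $\lambda\psi=i\sigma_3(\psi_X-Q_q\psi)$.

(ii) *If $|a(q)|,|a(\tilde q)|\ge c$, then $|\Pi(q)-\Pi(\tilde q)|\le C\mathcal K(q-\tilde q)$.* Indeed, $\Delta=\det(f^-,\tilde f^-)$ obeys $\Delta_X=2i\lambda\Delta+O(|q-\tilde q|)$. Hence $|\Delta|\le C\mathcal K(q-\tilde q)$, and likewise for $f^+$. By (11), the lengths of $f^\pm$ and the sine of the angle $\theta$ between them are at least $c$. So $\Pi$ is a Lipschitz function of the two lines they span.

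(iii) *If $q_n\to q$ locally uniformly and $|a(q_n)|\ge c$, then $|a(q)|\ge c$.* By the bound on $\Delta$, the lines converge pointwise. Put $n_-=|f_2^-|/|f^-|$ and $n_+=|f_1^+|/|f^+|$. Now apply Fatou's lemma to

$$|a|=\sin\theta(0)\,\exp\Big(-2\eta\int_{-\infty}^0n_-^2-2\eta\int_0^\infty n_+^2\Big).$$

### 3.3. Limiting profiles

We record the local shapes of $q$ by averaging over translates, in the spirit of [23]. Define

$$W(\varphi)=\frac1{2\pi}\iint\frac{e^{-|s|}|\varphi|^2}{1+X^2}\,ds\,dX,\qquad \Lambda(s)=K(s)+\int e^{-|s'|}K(s+s')\,ds'.$$

For $\tau\in[0,T]$ and $r\in J$, let $\varphi=q(s+\cdot,X+\cdot)\in L^2_{\rm loc}(\mathbb R^2)$. Let $\mu_\varepsilon$ be the image of the measure $W(\varphi)\,dX\,d\tau$ under the map $(s,X)\mapsto(\tau,r,\varphi,\Lambda(s))$.

By (10), the $\tau$-marginal of $\mu_\varepsilon$ is at most $M_0\,d\tau$, and $\Lambda$ has bounded mean. Translates with bounded $\Lambda$ are precompact by Eq. (3) and the Aubin–Lions lemma. Hence $\mu_\varepsilon$ converges weakly to a measure $\mu=d\tau\,\mu_\tau$.

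Almost every limit $\varphi$ solves

$$i\varphi_s+\varphi_{XX}+2|\varphi|^2\varphi=0 \tag{15}$$

in $L^\infty_sL^2\cap L^2_{s,\rm loc}H^1$. Solutions in this class are unique by Gronwall's inequality. So $\varphi$ is a global solution, bounded in $H^1$. We call a nonzero $\varphi$ a *profile*, and we consider only $r$ in the interior of $J$.

A fixed translation in $(s,X)$ changes $W$ by a bounded factor and changes $(\tau,r)$ by $O(\varepsilon)$. Testing with functions that vanish for small $W$ shows that $W^{-1}\mu_\tau$ is translation invariant on $\{\varphi\ne0\}$.

For a quantity $G(r,\varphi)$ invariant under translations in $X$, set

$$\langle G\rangle=\int_{\varphi\neq0}\frac{G}{M(\varphi)}\,d\mu_\tau .$$

The integral of $W$ over all $X$-translates of $\varphi$ equals $M(\varphi)$. Invariance and Fubini's theorem therefore give

$$\int_{\varphi\ne0}\frac FW\,d\mu_\tau=\Big\langle\int F\big(\varphi(\cdot,\cdot+Y)\big)\,dY\Big\rangle . \tag{16}$$

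It follows that $\langle\cdot\rangle$ is invariant under translations in $s$. Also $\langle M\rangle\le M_0$. Taking $F=r^2\iint_{[0,1]^2}|\varphi_X|^2$ and using lower semicontinuity in (8), we get

$$\int_0^T\big\langle r^2\|\varphi_X\|_2^2\big\rangle\,d\tau\le C_0. \tag{17}$$

Let $\mathbb E$ denote the average over $s$ along a profile. By Birkhoff's theorem it exists almost everywhere and is a conditional expectation. Thus dominated convergence applies to it, and $\langle\mathbb EG\rangle=\langle G\rangle$. All statements about profiles below hold almost everywhere.

### 3.4. Spectrum of a profile

Write $\rho=|\varphi|^2$ and $j=\operatorname{Im}(\varphi^*\varphi_X)$, so that $\rho_s+2j_X=0$. Define the conserved number $\xi=-\int j/(2M)$, and put $\zeta=\lambda-\xi$.

Let $\varpi_s+\mathcal J_X=0$ be a conservation law of (15) with $\varpi$ and $\mathcal J$ bounded in $L^1$. The quantity

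$$\iint L\arctan\Big(\frac{X-Y}L\Big)\,\varpi(X)\rho(Y)\,dX\,dY$$

is bounded in $s$, so its derivative has zero average. Letting $L\to\infty$ gives

$$\mathbb E\int\mathcal J=-4\xi\int\varpi. \tag{18}$$

For the law (14), this reads

$$\mathbb E\,\mathcal D[\varphi]=-2\zeta\,a'/a. \tag{19}$$

Next take $\varpi=-\partial_X\log|f^-|=2\eta n_-^2$, whose integral is $\ell=-\log|a|$. Its current is $\mathcal J=\partial_s\log|f^-|$. The Hermitian part of $V+2i\lambda^2$ gives

$$|\mathcal J+4k\varpi|\le4\eta|\varphi|n_-.$$

This law and (14) extend to $H^1$ solutions by approximation. By (18), $|k-\xi|\,\ell\le\eta\,\mathbb E\int|\varphi|n_-$. Since $\|n_-\|_2^2=\ell/(2\eta)$,

$$\ell\le\frac{M\eta}{2(k-\xi)^2}. \tag{20}$$

We obtain this first for a countable dense set of $\zeta$ with $a\ne0$, and then for all $k\neq\xi$ by continuity.

Thus $a$ is an inner function whose zeros lie on the line $k=\xi$. Since $a(i\infty)=1$, its only possible singular factor is $e^{-ic/\zeta}$ with $c\ge0$.

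To exclude this factor, let $\zeta=\eta(1+i)\to0$. The functions $\eta n_-$ are bounded in $L^2$ by (20), and they are pointwise at most $\eta$. They therefore tend weakly to zero, and $\eta\ell\le\mathbb E\int|\varphi|\,\eta n_-\to0$. Hence $c=0$ and

$$a=\prod_l\frac{\zeta-i\eta_l}{\zeta+i\eta_l}. \tag{21}$$

By (12) and (20), $\Pi-\Pi^\dagger\to0$ at the real axis away from $\xi$. So $\Pi$ continues analytically by $\Pi(\lambda^*)=\Pi(\lambda)^\dagger$, and $\mathcal D[F]$ continues by $\mathcal D(\lambda^*)=-\mathcal D(\lambda)^*$. In the upper half-plane, Eqs. (11), (12) and (20) give

$$\|\Pi-\Pi_0\|_2\le\frac{C\sqrt M}{|a\zeta|},\qquad |\mathcal D[F]|\le\frac{C\sqrt M\,\|F\|_2}{|a\zeta|}. \tag{22}$$

Pass to the rest frame $\phi=e^{2i\xi X}\varphi$, in which the spectral parameter is $\zeta$. Near infinity $\Pi=\sum\Pi_n\zeta^{-n}$, where each $\Pi_n$ is bounded and $\|\Pi_n\|_2\le C_n\sqrt M$ for $n\ge1$. The recursion

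$$\partial_X\Pi_n=-i[\sigma_3,\Pi_{n+1}]+[Q_\phi,\Pi_n]$$

gives $\phi=-2i(\Pi_1)_{12}$. By induction it also gives $\|\phi\|_{H^n}^2\le C_nM$ for every $n$.

We may therefore use and differentiate the standard expansion [19] $\log a=\sum_n\mathcal C_n(2i\zeta)^{-n}$. In the rest frame put

$$I_1=\int|\phi_X|^2,\quad I_2=\int|\phi_{XX}|^2,\quad N_n=\int\rho^n,\quad G=\int\rho_X^2,\quad Z=\int j^2.$$

Using $\rho|\phi_X|^2=j^2+\rho_X^2/4$, the first coefficients are

$$\begin{gathered}\mathcal C_1=M,\qquad \mathcal C_2=-i\int j,\qquad \mathcal C_3=N_2-I_1,\\ \mathcal C_4=i\int\big(\operatorname{Im}\phi_X^*\phi_{XX}-3\rho j\big),\qquad \mathcal C_5=I_2-6Z-\tfrac52G+2N_3.\end{gathered} \tag{23}$$

In particular $M=4\sum\eta_l$, so every profile has an eigenvalue.

The momentum law is $j_s+(2|\phi_X|^2-\rho^2-\frac12\rho_{XX})_X=0$. It shows that the bounded interaction functional [24] $\iint\operatorname{sgn}(X-Y)j(X)\rho(Y)$ has derivative $2(G-N_3)$. Together with the orders $\zeta^{-3}$ and $\zeta^{-5}$ of (19), this gives

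$$\mathbb EG=\mathbb EN_3,\qquad \mathbb EN_2=2\,\mathbb EI_1,\qquad \mathbb EI_2=\mathbb E\big(\tfrac92Z+\tfrac78N_3\big). \tag{24}$$

### 3.5. Motion of the eigenvalues

Define the mean eigenvalue distribution, with multiplicities, by $\sigma_\tau=\langle\sum_l\delta_{(r,\lambda_l(\varphi))}\rangle$. We show that it consists of continuously moving points, and we find their law of motion.

*Choice of a contour.* Fix a closed annulus in $\{\eta\ge\nu\}$ and a short interval $I\subset[0,T]$. Let $q^\flat$ equal $q$ on $[X_1,X_2]$, cut off smoothly over a unit length at each end. Here $\varepsilon X_1$ and $\varepsilon X_2$ range over fixed intervals inside $J'$, on either side of $J$ and separated from it. Then

$$q^\flat_s=i\big(q^\flat_{XX}+2|q^\flat|^2q^\flat\big)+E,$$

where $E=2iq_X/X$ on $[X_1,X_2]$, and $|E|\le C(|q|+|q_X|+|q|^3)$ at the two ends.

By (13), $|\partial_sa(q^\flat)|\le2\int|E|\,\mathcal Kq$. The average of this bound over $X_1$ and $X_2$ is at most $C\varepsilon K^{1/2}$. For some choice of the ends, $a(q^\flat)$ therefore varies by at most $C|I|^{1/2}$ during $I$.

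By (i), at one instant of $I$ we have $|a|\ge2c$ on one of finitely many fixed concentric circles in the annulus, with $c$ independent of $I$. For short $I$ we obtain, along a subsequence, a fixed circle $\partial D$ on which $|a(q^\flat)|\ge c$ throughout $I$.

*The balance law.* For a polynomial $h$ and a real $\chi\in C_c^\infty(\operatorname{int}J)$, put

$$F_\varepsilon(\tau)=\frac1{2\pi i}\oint_{\partial D}\int\chi(r)h(\lambda)\,w(q^\flat)\,dX\,d\lambda.$$

By (ii), the response of $w$ to $E$ is at most $C\mathcal KE$. Commuting $\chi(\varepsilon X)$ with this response gains a factor $\varepsilon$ on $[X_1,X_2]$. The contribution of the two ends is exponentially small. Equations (13) and (14) then give

$$\dot F_\varepsilon=-\frac1{2\pi i}\oint\!\!\int\Big[\chi'h\,(4\lambda w+2\operatorname{tr}\Pi Q_q)+\frac{2\chi}rh'\operatorname{tr}\Pi Q_{iq_X}\Big]dX\,d\lambda+O(\sqrt{\varepsilon K}). \tag{25}$$

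The right side is $O(\sqrt K)$. Hence $F_\varepsilon$ converges to some $F$, uniformly and weakly in $H^1(I)$. A diagonal argument gives this for all $\chi$ and $h$.

*Passage to the limit.* Let $b(s,X)$ be the integrand of $F_\varepsilon$ or of (25) after the $\lambda$-integration, averaged over $[X,X+1]$. Let $d$ be the distance from $X$ to the set $\{|q^\flat|>\nu/2\}$.

If $q^\flat$ is truncated to $(X-d,X+d)$, its projection $\Pi$ is analytic on $\bar D$ by (i). So (ii) gives $|b|\le Ce^{-2\nu d}$ whenever $\Lambda\le\Lambda_0$.

Under the same condition $W\ge c/(1+d^2)$. Indeed, a point where $|q|>\nu/2$ carries a definite local mass, and this mass changes at the rate $O(\sqrt K)$. Thus $b/W$ is bounded.

Along any convergent sequence of points $(\tau,r,\varphi,\Lambda)$, the slices $q(s,X+\cdot)$ converge to $\varphi(0)$ locally uniformly and weakly in $H^1$. By (ii) and (iii), $b/W$ tends to its value on $\varphi$. If $\varphi=0$, then $d\to\infty$ and $b/W\to0$.

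The times with $\Lambda>\Lambda_0$ contribute $O(\Lambda_0^{-1/2})$, since $\int|b|\,dX\le C\sqrt K$. We may therefore pass to the limit in $\int(b/W)\,d\mu_\varepsilon$, against any test function of $\tau$. Using (16) and (19), we find that $F=\int_{\lambda\in D}\chi h\,d\sigma_\tau$ and

$$\dot F=-4\int_{\lambda\in D}\chi'h\operatorname{Re}\lambda\,d\sigma_\tau-\Big\langle\frac{2\chi}r\,\frac1{2\pi i}\oint_{\partial D}h'\,\mathcal D[i\varphi_X]\,d\lambda\Big\rangle \tag{26}$$

for almost every $\tau\in I$.

*Integer multiplicities.* Suppose that $\varepsilon s_\varepsilon\to\tau$ with $K(s_\varepsilon)$ bounded. The set $\{|q^\flat|>\nu/2\}$ is covered by boundedly many unit intervals. Along a subsequence, these gather around finitely many centres whose mutual distances diverge. The translates about these centres converge to functions $\varphi^i$, located at positions $r_i$.

By (ii), (iii), the bound on $b$ and the argument principle,

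$$F(\tau)=\sum_i\chi(r_i)\sum_{\lambda_l(\varphi^i)\in D}h(\lambda_l).$$

A finite configuration of points is determined by these sums. It is therefore independent of the sequence $s_\varepsilon$. By Fatou's lemma, such sequences exist for almost every $\tau$.

Every point of $\operatorname{supp}\mu$ is also reached along such a sequence. If its profile has a zero in $D$, then by (i) that profile is a translate of one of the $\varphi^i$. Hence $\sigma_\tau$ is carried by the finite configuration. Since the two have the same sums, they coincide.

The number of points is bounded, the points stay away from $\partial D$, and $F$ is continuous. The configuration therefore extends continuously to all $\tau\in I$. Varying $I$ and the annulus, we obtain the following conclusion.

*The measure $\sigma_\tau$ is a locally finite configuration of points with integer multiplicities, continuous in $\tau$. It contains the eigenvalues of each profile with at least their multiplicity. Since $K(0)$ is bounded, $\sigma_0$ contains $(1,\xi_0+i\eta_0)$.*

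### 3.6. Break-up of bound solitons

Consider a box, meaning an $r$-interval times a disc, whose boundary is free of $\sigma_\tau$ during some time interval. It contains a constant number $n$ of points. The power sums $p_\alpha=\int\lambda^\alpha d\sigma_\tau$ over the box are absolutely continuous and obey (26).

The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. We apply this to $p_\alpha-n(p_1/n)^\alpha$, and to differences of $\operatorname{Re}p_1/n$ between boxes, for the countably many boxes with rational data.

At a given $\tau$, isolate each point $(r,\lambda_l)$, of multiplicity $n_l$, in such a box, and set $\dot\lambda_l=\dot p_1/n_l$. For almost every $\tau$ we then have:

- $\dot p_\alpha=n_l\alpha\lambda_l^{\alpha-1}\dot\lambda_l$ for every $\alpha\ge1$;
- points with equal $\operatorname{Re}\lambda_l$ have equal $\operatorname{Re}\dot\lambda_l$.

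Fix such a $\tau$, a position $r$ and a real part $\xi$. Let $\xi+i\eta_l$ be the distinct points of $\sigma_\tau$ there; there may be infinitely many. For the rest of this subsection, restrict $\langle\cdot\rangle$ to the profiles with these values of $r$ and $\xi$. Define

$$B=\prod_l\Big(\frac{\zeta-i\eta_l}{\zeta+i\eta_l}\Big)^{n_l},\qquad S=\big\langle\mathcal D[i\varphi_X]\big\rangle,\qquad \beta=\frac r2\operatorname{Re}\dot\lambda_l .$$

Here $\beta$ does not depend on $l$, and $\sum n_l\eta_l=\langle M\rangle/4$ is finite. The function

$$\frac{B'}B=\Big\langle\frac{a'}a\Big\rangle=\sum_l\frac{2in_l\eta_l}{\zeta^2+\eta_l^2}$$

is even. By (21) and Section 3.5, each $a$ divides $B$. In the upper half-plane, (22) therefore gives $|BS|\le C/|\zeta|$. Differentiating the product gives $|B'|\le C/|\zeta|^2$.

By (26) and the formula for $\dot p_\alpha$, the function $S$ has at most a simple pole at $i\eta_l$, with residue $-n_lr\dot\lambda_l/2$. The residue of $S+\beta B'/B$ there is purely imaginary. By the reflection symmetry, it equals the residue at $-i\eta_l$. Hence the even part $\mathcal E$ of $S+\beta B'/B$ is analytic for $\zeta\neq0$, and it vanishes at infinity.

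The function $B\zeta^2\mathcal E$ is bounded in the upper half-plane. Division by the Blaschke product $B$ preserves this bound. Since $\zeta^2\mathcal E$ is even, it is bounded everywhere, and so it is constant. It tends to zero as $\zeta\to0$ along the real axis. Therefore $\mathcal E=0$.

In the rest frame the variation $i\varphi_X$ becomes $i\phi_X+2\xi\phi$. By (19), the second term contributes the odd function $-4\xi\zeta B'/B$ to $S$, so it does not enter $\mathcal E$. Under $\delta\phi=i\phi_X$ we have $\delta\rho=-2j$ and $\delta j=\frac12\rho_{XX}-2|\phi_X|^2$. Hence

$$\delta\mathcal C_2=2iI_1,\qquad \delta\mathcal C_4=i(12Z+3G-2I_2).$$

The orders $\zeta^{-2}$ and $\zeta^{-4}$ of $\mathcal E=0$ now read

$$\langle I_1\rangle=\beta\langle M\rangle,\qquad \langle12Z+3G-2I_2\rangle=6\beta\langle N_2-I_1\rangle. \tag{27}$$

By (24), the second relation is $\langle\frac54N_3+3Z\rangle=6\beta\langle I_1\rangle$. On the other hand, integration by parts gives

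$$\|\phi_{XX}+2\rho\phi-3\beta\phi\|_2^2=I_2-4Z-3G+4N_3-6\beta(2N_2-I_1)+9\beta^2M.$$

By (24) and (27), the mean of the right side is

$$\big\langle\tfrac12Z+\tfrac{15}8N_3\big\rangle-9\beta\langle I_1\rangle=-4\langle Z\rangle.$$

We arrive at the identity

$$\Big\langle\|\phi_{XX}+2|\phi|^2\phi-3\beta\phi\|_2^2+4\int j^2\Big\rangle=0. \tag{28}$$

Thus $\phi$ solves the stationary equation, and so $\phi=2\eta\operatorname{sech}2\eta X$ up to position and phase. Only countably many pairs $(r,\xi)$ occur at a given $\tau$. We conclude that *almost every profile is a single soliton.*

## 4. Tight focusing and collapse

The soliton at rest has the eigenfunction $\psi=(e^{-\eta X},-e^{\eta X})\operatorname{sech}2\eta X$. A variation $F$ shifts its eigenvalue by

$$\delta\lambda=\frac{\int(F\psi_2^2+F^*\psi_1^2)}{2i\int\psi_1\psi_2}.$$

For $F=i\phi_X+2\xi\phi$ this equals $\frac43\eta^2+4i\xi\eta$. The residue of $\mathcal D[F]$ is $-\delta\lambda$. Equation (26) therefore closes, with $\lambda=\xi+i\eta$:

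$$\frac d{d\tau}\int\chi h\,d\sigma_\tau=\int\Big[-4\xi\chi'h+\frac{2\chi}rh'\Big(\frac43\eta^2+4i\xi\eta\Big)\Big]d\sigma_\tau. \tag{29}$$

We claim that every point of $\sigma_\tau$ moves according to (6). The proof is by induction on its multiplicity $n$.

Isolate the point in a box, which contains $n$ points at nearby times. Suppose that these do not always coincide. Then there is a time interval on which they do not all coincide, with an endpoint at which they do. On this interval each point has multiplicity less than $n$, so it follows (6). Two different solutions of (6) would then meet at the endpoint, which is impossible.

Hence the $n$ points coincide. Equation (29) with $\chi h=r$ and with $\chi h=\lambda$ in the box gives (6), as claimed.

In particular, the point $(1,\xi_0+i\eta_0)$ follows (6) up to the time $\tau_1$. A soliton has $\|\varphi_X\|_2^2\ge\frac{16}3\eta^3$. Therefore

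$$\int_0^T\big\langle r^2\|\varphi_X\|_2^2\big\rangle\,d\tau\ge\frac{16}3\int_0^{\tau_1}r^2\eta^3\,d\tau>C_0.$$

This contradicts (17), and the collapse criterion is proved.

Physically, as long as the beam has not collapsed, the soliton cannot be destroyed by the rest of the field. Its amplitude then grows like $r^{-2}$, and this focusing requires more kinetic energy than the virial identity allows. The argument bounds $z_c$ but does not locate the singularity, which may form earlier at the centre.

## 5. Influence of $m$ and $\kappa$ on critical power

The beam (2) has its maximum $A=\Phi m^me^{-m}$ at $R=\sqrt m$. Near this radius,

$$u(0,R+X)=A\exp\big[2m\log(1+X/R)-2RX-X^2\big]\longrightarrow q_0=Ae^{-2X^2}.$$

The norm bounds of the criterion hold for bounded $A$. Stirling's formula gives

$$P\sim2\pi^{3/2}\sqrt\kappa\,mA^2,\qquad P_{\rm var}\sim\frac{8\sqrt2}3\pi^{3/2}\sqrt\kappa\,m. \tag{30}$$

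For this $q_0$, the function $a(i\eta)$ is real and continuous on $\eta\ge0$, and it tends to $1$ at infinity. At $\lambda=0$ the system (5) is a rotation, so

$$a(0)=\cos\int q_0=\cos\big(A\sqrt{\pi/2}\big).$$

There is therefore an eigenvalue $i\eta_0$ whenever $\pi/2<A^2<9\pi/2$. This is the familiar area condition [25]. By (30), $A^2=\pi/2$ corresponds to $P/P_{\rm var}\to3\pi/(8\sqrt2)$. We obtain our main result.

**Collapse of higher order HGBs.** *For every $\delta>0$ there is an $m_0$ such that, for all $m\ge m_0$ and all $\kappa>0$, the beam (2) collapses at a finite distance whenever*

$$P\ge\Big(\frac{3\pi}{8\sqrt2}+\delta\Big)P_{\rm var}. \tag{31}$$

*In particular, every such beam of sufficiently high order collapses at its self-trapping power $P_{\rm var}$.*

To prove this, note that for $P>\frac32P_{\rm var}$ the energy is negative and [7] applies. Otherwise, a sequence of counterexamples with $m\to\infty$ would have a subsequence along which $A^2$ converges to a point of $(\pi/2,2\sqrt2]$. This contradicts the collapse criterion.

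For fixed $A$ in this range, integration of (6) with $\xi_0=0$ also bounds the collapse distance:

$$\limsup_{m\to\infty}\frac{z_c}{\sqrt m}\le\frac{\sqrt3}{2\eta_0}\int_0^1\frac{r^2\,dr}{\sqrt{1-r^4}}<\frac{0.52}{\eta_0}. \tag{32}$$

We now compare (31) with earlier criteria. Write $\mathcal M=\|u\|_2^2$ and $\mathcal V=\|Xu\|_2^2$ for the three-dimensional mass and variance. For real inputs of positive energy, the criteria of [8–13] require one of

$$\mathcal MH\le C,\qquad H\mathcal V\le C\mathcal M^2,\qquad H^{2/3}\mathcal V\le C\mathcal M^{7/3}.$$

When $P$ is comparable to $P_{\rm var}$, $\mathcal M$ is of order $m$ and $\mathcal V$ is of order $m^2$. Each condition then forces $H=O(\sqrt m)$. But

$$H=\frac{8m+3}{4m+1}\,\mathcal M\Big(1-\frac{2P}{3P_{\rm var}}\Big),$$

so these criteria apply only for $P\ge\big(\frac32-O(m^{-1/2})\big)P_{\rm var}$. The three powers compare as follows for large $m$.

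| | $P/P_{\rm var}$ | $P/(m\sqrt\kappa)$ |
|---|---|---|
| Collapse by earlier criteria [7–13] | $1.5$ | $31.5$ |
| Variational self-trapping, Eq. (4) | $1$ | $21.0$ |
| Collapse by Eq. (31) | $0.833$ | $17.5$ |

For low orders and unequal widths, a known theorem gives a complementary statement. Suppose that $u_s=i(\Delta u+vu)$ on $[0,s_0]$, where $v$ is bounded and tends to zero at spatial infinity uniformly in $s$. If $e^{X^2/b^2}u\in L^2$ at both $s=0$ and $s=s_0$, with $s_0>b^2/4$, then $u=0$ [26]. Taking $v=2|u|^2$ shows that the intensity of an HGB cannot be exactly periodic in $z$, whatever its order, widths and power. The periodic self-trapping reported in [6] can therefore only be approximate.

## 6. Conclusion

We have studied higher order HGBs in the full propagation model of a Kerr metamaterial. For equal dispersion and diffraction lengths, these beams collapse at every power above $(0.833\ldots+o(1))P_{\rm var}$, that is, above $(\pi^{5/2}+o(1))\,m\sqrt\kappa$. The variational self-trapping power thus lies inside the collapse region, although the energy is positive there. Collapse is forced by a single Zakharov–Shabat eigenvalue of the radial profile.

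The proof uses spherical symmetry and compactness. It gives no numerical value of $m_0$, and it does not decide collapse for the first order beam. Condition (31) is sufficient, and we do not claim that it is necessary. The intensity growth in a real medium must be limited by effects absent from Eq. (1), such as saturation or loss.

## References

[1] T. Kuga et al., Phys. Rev. Lett. 78 (1997) 4713.

[2] Y. Cai, X. Lu and Q. Lin, Opt. Lett. 28 (2003) 1084.

[3] Z. Liu, X. Wang and K. Hang, Sci. Rep. 9 (2019) 10187.

[4] A. A. Zharov, I. V. Shadrivov and Y. S. Kivshar, Phys. Rev. Lett. 91 (2003) 037401.

[5] S. Wen, Y. Xiang, X. Dai, Z. Tang, W. Su and D. Fan, Phys. Rev. A 75 (2007) 033815.

[6] A. K. Shafeeque Ali and M. Lakshmanan, arXiv:2004.13298 (2020).

[7] S. N. Vlasov, V. A. Petrishchev and V. I. Talanov, Radiophys. Quantum Electron. 14 (1971) 1062; V. E. Zakharov, Sov. Phys. JETP 35 (1972) 908; R. T. Glassey, J. Math. Phys. 18 (1977) 1794.

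[8] E. A. Kuznetsov, J. J. Rasmussen, K. Rypdal and S. K. Turitsyn, Physica D 87 (1995) 273.

[9] P. M. Lushnikov, JETP Lett. 62 (1995) 461.

[10] J. Holmer, R. Platte and S. Roudenko, Nonlinearity 23 (2010) 977.

[11] T. Duyckaerts and S. Roudenko, Commun. Math. Phys. 334 (2015) 1573.

[12] I. Miller, arXiv:2412.06962 (2024).

[13] B. Yang, arXiv:2611.40675 (2026).

[14] L. M. Degtyarev, V. E. Zakharov and L. I. Rudakov, Sov. Phys. JETP 41 (1975) 57.

[15] G. Fibich, N. Gavish and X.-P. Wang, Physica D 231 (2007) 55; J. Holmer and S. Roudenko, arXiv:math/0703233 (2007).

[16] J. Holmer, G. Perelman and S. Roudenko, Trans. Amer. Math. Soc. 367 (2015) 3847.

[17] F. Merle, P. Raphaël and J. Szeftel, Duke Math. J. 163 (2014) 369.

[18] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, 2003).

[19] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP 34 (1972) 62.

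[20] Y. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. 61 (1989) 763.

[21] H. Koch and D. Tataru, Duke Math. J. 167 (2018) 3207.

[22] B. Harrop-Griffiths, R. Killip and M. Visan, Forum Math. Pi 12 (2024) e6.

[23] E. Sandier and S. Serfaty, Commun. Math. Phys. 313 (2012) 635.

[24] F. Planchon and L. Vega, Ann. Sci. Éc. Norm. Supér. 42 (2009) 261.

[25] M. Klaus and J. K. Shaw, SIAM J. Math. Anal. 34 (2003) 759.

[26] L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, Duke Math. J. 155 (2010) 163.
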